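\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\U}{\boldsymbol\Upsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Fock}{\mathfrak F}
\newcommand{\CAR}{\mathfrak A}
\newcommand{\sT}{\mathscr T}
\newcommand{\sS}{\mathscr S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\bar{\mathsf d}_{\U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\paragraph}[1]{\medskip\emph{#1}.\quad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
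\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{corollary}{Corollary}
\renewcommand{\thecorollary}{\Roman{corollary}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ese}[prop]{Example}
\newtheorem*{asm}{List of Assumptions}

\begin{document}
\title[Ergodicity without Number Rigidity]{On the Ergodicity of Determinantal Particle Systems without Number Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ergodicity, tail triviality, determinantal point process, free fermions}

\begin{abstract}
Suzuki derived the ergodicity of infinite interacting diffusions from tail triviality and number rigidity, and asked whether the rigidity can be dropped. We show that in general it cannot, and we identify the obstruction for all determinantal processes with a Hermitian kernel~$K$. We prove that:
\begin{enumerate}[(a)]
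\item the exchangeable $\sigma$-algebra is either trivial or generated by one integer charge, and the second case requires $0<\Tr K(1-K)<\infty$;
\item the Dirichlet form of a Fermi projection of a Schr\"odinger operator is irreducible, and it inherits any spectral gap at the Fermi level;
\item for the free Fermi gas in $\R^d$, $d\ge1$, irreducibility holds for every choice of domain. This is an infinite-volume form of Ceperley's tiling theorem.
\end{enumerate}
Applications include exponential ergodicity for the Ginibre process on $\Cx^d$, with the exact rate, and for the zeros of the hyperbolic Gaussian analytic function.
\end{abstract}
\maketitle

\section{Introduction}
An infinite system of diffusing particles can reach equilibrium only if it has no hidden conserved quantity. For the long-range systems of random matrix theory, such quantities have been excluded with the help of number rigidity, whose usual proof works only in dimensions one and two. This paper gives methods that work in every dimension and do not use rigidity.

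\paragraph{Configuration spaces}Let $X$ be a connected Riemannian manifold without boundary, exhausted by relatively compact connected smooth open sets $B_1\subset B_2\subset\cdots$. In $\R^d$ we take balls. Let $\U$ be the space of locally finite point measures $\gamma$ on $X$. We write $\gamma_B$ for the restriction to $B$, $\gamma(f)=\int f\dd\gamma$ and $N_r=\gamma(B_r)$. A function on $\U$ is \emph{local} if it depends only on some $\gamma_{B_r}$. Throughout, $\mu$ is a probability measure on $\U$ with $N_r\in L^2(\mu)$ for all $r$, and $\Ex$ is its expectation.

\paragraph{Interacting diffusions}A \emph{cylinder function} has the form $u=g(\gamma(f_1),\dots,\gamma(f_k))$, with $g\in C_b^\infty(\R^k)$ and real $f_i\in C_c^\infty(X)$. Its energy is
\begin{equation}\label{e:form}
\E(u)=\int_{\U}\sum_{x\in\gamma}|\nabla_xu(\gamma)|^2\dd\mu(\gamma),
\end{equation}
where $\nabla_x$ differentiates in the position of the particle $x$. If this form is closable, its closure $(\E,\F_0)$ is a Dirichlet form. Its semigroup $S_t$ describes interacting Brownian particles that are reversible for $\mu$; see \cite{AKR98,MR00}.

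\paragraph{Ergodicity}The form is \emph{irreducible} if only constants have zero energy. This is equivalent to \emph{ergodicity}, namely $S_tu\to\Ex u$ in $L^2(\mu)$ for all $u$. Suzuki \cite{Suz24} proved ergodicity for the sine, Airy, Bessel and Ginibre processes; see also \cite{OO23}. His criterion now covers $\mathrm{Sine}_\beta$ for all $\beta$, by work of Assiotis and Suzuki \cite{AS26}. The planar Ginibre dynamics has a spectral gap, by Suzuki \cite{Suz26} and, for finite systems, independently by Chafa\"i \cite{Cha26}. All of these infinite point processes are number rigid.

\paragraph{Theory of point processes}Put $\sT_r=\sigma(\gamma_{B_r^c})$ and $\sS_r=\sT_r\vee\sigma(N_r)$. Both sequences decrease. Their intersections are the \emph{tail} $\sigma$-algebra $\sT$ and the \emph{exchangeable} $\sigma$-algebra $\sS\supset\sT$. We shall use the quantity
\[
v(\mu):=\sup_r\ \Ex\Var(N_r\mid\sT_r)\in[0,\infty].
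\]
It vanishes exactly when $\mu$ is \emph{number rigid} in the sense of Ghosh and Peres \cite{GP17}. The transportation distance $\dist(\gamma,\eta)$ of \cite{Suz24} is finite exactly when, for some $r$, the configurations agree outside $B_r$ and have equally many points in $B_r$. This is the only property of $\dist$ that we need.

By a \emph{kernel} we mean a locally trace-class self-adjoint operator $0\le K\le1$ on $L^2(X,\mathsf m)$, for a Radon measure $\mathsf m$. Its determinantal process is denoted by $\mu_K$.

\paragraph{Setting}Let $\mu_r^\eta$ be the law of $\gamma_{B_r}$ given $\gamma_{B_r^c}=\eta_{B_r^c}$, and put $u_r^\eta=u(\,\cdot+\eta_{B_r^c})$. We identify the $k$-particle part of $\mu_r^\eta$ with a symmetric measure on $B_r^k$.

\begin{asm}The first two conditions are those of \cite{Suz24}.
\begin{itemize}
\item \emph{Conditional closability} $(\mathsf{CC})$. For all $r$ and a.e.\ $\eta$, the measure $\mu_r^\eta$ has a density on each $B_r^k$. The form \eqref{e:form} for $\mu_r^\eta$ is closable on the bounded functions of finite energy that are Lipschitz on each $B_r^k$. Its closure is denoted by $\E_r^\eta$.
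\item \emph{Conditional irreducibility} $(\mathsf{CI})$. For all $r$ and a.e.\ $\eta$, a function of zero $\E_r^\eta$-energy depends only on the number of particles.
\item \emph{Free fermions} $(\mathsf F)$. Here $\mathsf m$ is the Riemannian volume. There are a smooth real vector potential $A$ and a smooth real potential $W$, and $h$ is a self-adjoint extension of $(-i\nabla-A)^2+W$ on $C_c^\infty(X)$. We have $\mu=\mu_K$ with
\[
K=\one_{(-\infty,0]}(h)\quad(\beta=\infty)\qquad\text{or}\qquad K=(1+e^{\beta h})^{-1}\quad(0<\beta<\infty),
\]
and $\chi(1+|h|)K^{1/2}$ is Hilbert--Schmidt for every $\chi\in C_c^\infty(X)$.
\end{itemize}
\end{asm}
By elliptic regularity, the last requirement is automatic when $h$ is bounded below.

Under $(\mathsf{CC})$, we say that $u\in L^2(\mu)$ is \emph{conditionally constant} if $u_r^\eta$ is in the domain of $\E_r^\eta$ and has zero energy, for all $r$ and a.e.\ $\eta$. We call $\mu$ \emph{strongly irreducible} if every such $u$ is constant. This implies irreducibility on $\F_0$ and on every domain considered in \cite{Suz24}, since each of those forms dominates $\int\E_r^\eta(u_r^\eta)\dd\mu(\eta)$.

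\paragraph{Main results}We compare four properties:
\begin{enumerate}[(a)]
\item $\sT$ is $\mu$-trivial;
\item $\sS$ is $\mu$-trivial;
\item $\dist(\gamma,\Lambda)<\infty$ for a.e.\ $\gamma$, whenever $\Lambda$ is Borel and $\mu(\Lambda)>0$;
\item $\mu$ is strongly irreducible.
\end{enumerate}

\begin{theorem}[The conserved charge]\label{t:I}\
\begin{enumerate}[$(i)$]
\item We have {\rm(c)}$\iff${\rm(b)}$\implies${\rm(a)}. Under $(\mathsf{CC})$ and $(\mathsf{CI})$, also {\rm(b)}$\iff${\rm(d)}.
\item Suppose that {\rm(a)} holds and $v(\mu)<\infty$. Then, up to null sets, $\sS$ is generated by one integer-valued random variable, whose variance is $v(\mu)$.
\end{enumerate}
\end{theorem}

The case $v(\mu)=0$ recovers the criterion of \cite{Suz24}. The case $0<v(\mu)<\infty$ also occurs: Example~\ref{x:counter} is a tail trivial process satisfying $(\mathsf{CC})$ and $(\mathsf{CI})$ whose diffusion is not ergodic. Hence the question that closes the introduction of \cite{Suz24} has a negative answer. For determinantal processes, the next theorem shows that this charge is the only obstruction to (b).

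\begin{theorem}[Zero--one law]\label{t:II}
Let $K$ be any kernel. Then $\Tr K(1-K)\le v(\mu_K)$, and
\[
\sS\text{ is $\mu_K$-trivial}\iff v(\mu_K)\in\{0,\infty\}.
\]
These conditions hold whenever $\Tr K(1-K)\in\{0,\infty\}$. In particular, they hold for every projection kernel, and whenever $\mu_K$ is stationary on $\R^d$ or $\Z^d$.
\end{theorem}

In Theorem~\ref{t:II}, $X$ may be any locally compact Polish space.

\begin{corollary}\label{c:I}
Let $X\subset\Cx^d$ be a domain, let $\mathsf m$ have a positive continuous density, and let $\ran K$ consist of holomorphic functions. Then $\mu_K$ satisfies $(\mathsf{CC})$. It is strongly irreducible if and only if $v(\mu_K)\in\{0,\infty\}$. In particular, every weighted Bergman process is strongly irreducible.
\end{corollary}

For real kernels in dimension $d\ge2$ there is a further difficulty. Slater determinants vanish on hypersurfaces that can separate the configuration space, so $(\mathsf{CI})$ is not available. The next two theorems do not use it.

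\begin{theorem}[Free fermions]\label{t:III}
Assume $(\mathsf F)$. Then \eqref{e:form} is closable, and the following hold.
\begin{enumerate}[$(i)$]
\item If $\beta=\infty$, or if $h$ has no eigenvalues, then $(\E,\F_0)$ is irreducible.
\item If $\beta=\infty$ and $h$ has no spectrum in $(0,\Delta)$, then
\[
\Delta\Var(u)\le\E(u),\qquad u\in\F_0 .
\]
\item Let $\beta=\infty$, let $u$ be a bounded function of $\gamma_B$ with $B$ relatively compact, and put $n_B(\varepsilon)=\Tr\bigl(\one_B\one_{[-\varepsilon,\varepsilon]}(h)\one_B\bigr)$. Then, for all $t>0$,
\[
2t\Var(S_tu)\le\int_0^\infty\Cov(u,S_su)\dd s\le\|u\|_\infty^2\Bigl(1+4\int_0^1\frac{n_B(\varepsilon)^2}{\varepsilon^2}\dd\varepsilon\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Tiling theorem]\label{t:IV}
Let $d\ge1$, and let $K$ be the projection of $L^2(\R^d)$ onto the functions with Fourier support in $\{|k|\le k_F\}$. Then the free Fermi gas $\mu_K$ satisfies $(\mathsf{CC})$ and is strongly irreducible.
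\end{theorem}

\paragraph{Applications}In \S\ref{s:ex} we show that the Ginibre process on $\Cx^d$ has spectral gap exactly $4$ for every $d$. The zeros of the hyperbolic Gaussian analytic function, which are not rigid \cite{HS13}, have gap at least $1/4$. For the Fermi gas in any dimension, every bounded local observable has an integrable time correlation.

\paragraph{Comparisons with earlier work}
\begin{itemize}
\item \textbf{Exchangeable events.} That rigidity and tail triviality together imply (b) is noted in \cite{Buf18}. For diagonal $K$, Theorem~\ref{t:II} is the zero--one law for independent Bernoulli variables; see Aldous and Pitman \cite{AP79}. The quantity $\Tr K(1-K)$ has a similar role for the gauge-invariant CAR algebra \cite{Bak78}. The inequality in Theorem~\ref{t:II} quantifies the theorem of Ghosh and Krishnapur \cite{GK21} that rigid kernels are projections.
\item \textbf{Quantum mechanics.} Theorem~\ref{t:III} rests on an infinite-volume form of the classical $f$-sum rule. Spohn \cite{Spo87} related Dyson's model to one-dimensional free fermions. For finite spin systems, Bravyi, Carleo, Gosset and Liu \cite{BCGL23} transfer a quantum gap to a Markov chain. The planar Ginibre case of part $(ii)$ is the subject of \cite{Suz26}. For closability through logarithmic derivatives, see \cite{Osa26}.
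\item \textbf{Nodal cells.} Ceperley \cite{Cep91} observed that the nodal cells of a non-degenerate fermionic ground state are all related by permutations. His argument uses the total energy, which is infinite here. We cut the state along all lattice translates of an invariant set and compare energies per unit volume.
\end{itemize}

Some questions are not settled here. We do not treat non-determinantal measures with $v(\mu)=\infty$. For general $h$ we prove irreducibility only on $\F_0$. We do not claim that the rate in Theorem~\ref{t:III}$(iii)$ is optimal.

\paragraph{Organisation of the paper}\S\ref{s:pre} collects the results that we quote. \S\ref{s:con} constructs the Dirichlet forms of free fermions. \S\ref{s:main} proves the four theorems. \S\ref{s:ver} verifies $(\mathsf{CC})$ and $(\mathsf{CI})$ for holomorphic kernels, and \S\ref{s:ex} contains the examples.

\section{Preliminaries}\label{s:pre}
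We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm of an operator, and $\chi_r=\one_{B_r}$.

\subsection{Determinantal processes}
The measure $\mu_K$ is defined by
\begin{equation}\label{e:det}
\Ex\prod_{x\in\gamma}(1+b(x))=\det(1+K^{1/2}bK^{1/2})
\end{equation}
for bounded, compactly supported $b$. We use the following known facts.
\begin{enumerate}[(D1)]
\item Let $K$ be trace class with eigenpairs $(\lambda_i,\varphi_i)$, and let $\xi_i$ be independent Bernoulli variables with means $\lambda_i$. Then $\mu_K$ is the mixture of the processes of the projections onto $\mathrm{span}\{\varphi_i:\xi_i=1\}$. The number of points is $\sum_i\xi_i$ \cite[Thm.~7]{HKPV06}.
\item If $K\le K'$, then $\mu_K$ and $\mu_{K'}$ have a coupling with $\gamma\le\gamma'$ \cite{Lyo03,Gol10,Lyo14}. We need this only for projections of finite rank.
\item The measure $\mu_K$ is tail trivial \cite{BQS21,OO18,Lyo18}.
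\item Let $Y\subset X$ be Borel. Given $\gamma_{Y^c}$, the process $\gamma_Y$ is determinantal with a random kernel on $L^2(Y)$, whose mean is $\one_YK\one_Y$. This is \cite[Lem.~1.11 and~1.14]{BQS21}, in the arXiv numbering. The martingales there are bounded, so their mean passes to the limit.
\end{enumerate}
We also use Efron's theorem \cite{Efr65}: for independent Bernoulli variables and a coordinatewise increasing function $g$, the expectation $\Ex[g(\xi)\mid\sum_i\xi_i=k]$ is increasing in $k$.

\subsection{Quasi-free representations}\label{s:qf}
The material here is standard; see \cite{AW64}, \cite[\S\S5.2--5.3]{BR97}, and \cite{Lyt02} for the link with $\mu_K$. Let $\CAR$ be the CAR algebra over $L^2(X)$, with generators $a(\varphi)$. Let $\omega$ be the gauge-invariant quasi-free state with $\omega(a^*(\varphi)a(\psi))=\langle\psi,K\varphi\rangle$. Its GNS space $\HH$ is the fermionic Fock space over the sum of two spaces: the closure of $\ran(1-K)$ (\emph{particles}), and the conjugate of the closure of $\ran K$ (\emph{holes}). The cyclic vector is the vacuum $\Omega$. The operator $a(\varphi)$ is the sum of the annihilator of the particle $(1-K)^{1/2}\varphi$ and the creator of the hole $\overline{K^{1/2}\varphi}$.

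Let $B$ be relatively compact, and let $\Fock_B$ be the fermionic Fock space over $L^2(B)$. Since $\one_BK\one_B$ is trace class, the representation is locally normal \cite[Thm.~5.2.14]{BR97}. Thus
\begin{equation}\label{e:split}
\HH\cong\Fock_B\otimes\HH_B',
\end{equation}
and the CAR algebra over $L^2(B)$ acts on the first factor. The density matrix of $\omega$ on $\Fock_B$ is the mixture of Slater determinants given by (D1).

A bounded function $u$ of $\gamma_B$ acts on $\Fock_B$ by multiplication. It therefore acts on $\HH$, consistently in $B$, and $\langle\Omega,u\Omega\rangle=\Ex u$. So $u\mapsto u\Omega$ extends to an isometry
\[
J\colon L^2(\mu_K)\to\HH,\qquad J1=\Omega .
\]
Multiplication operators commute with gauge transformations. Hence $\ran J$ lies in the \emph{neutral subspace}, where particles and holes are equal in number.

For a unitary $U$ with $U-1$ of finite rank, the second quantisation $\Gamma(U)$ belongs to $\CAR$. The map $\Gamma$ is multiplicative, and
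\begin{equation}\label{e:Gamma}
\omega(\Gamma(U))=\det\bigl(1+K^{1/2}(U-1)K^{1/2}\bigr).
\end{equation}

Under $(\mathsf F)$, the automorphisms $a(\varphi)\mapsto a(e^{ith}\varphi)$ are implemented by $e^{itH}$, where
\[
H=\mathrm d\Gamma\bigl(h\oplus(-\bar h)\bigr).
\]
Let $\sigma_u$ be the spectral measure of $H$ in the vector $Ju$. If $\beta=\infty$, then $H\ge0$. If $\beta<\infty$, then $\omega$ is a KMS state, which gives
\begin{equation}\label{e:KMS}
\sigma_u(-\mathrm d\lambda)=e^{-\beta\lambda}\sigma_u(\mathrm d\lambda)\qquad\text{for real, bounded, local }u.
\end{equation}

\subsection{Local kinetic energy}\label{s:kin}
Let $X=\R^d$, and let $B$ be a ball. Choose an orthonormal basis $(e_i)$ of $L^2(B)$ in $C_c^\infty(B)$ whose span is dense in $H_0^1(B)$. For a positive functional $\omega'$ on $\CAR$, define $K'$ by $\omega'(a^*(\varphi)a(\psi))=\langle\psi,K'\varphi\rangle$, and put
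\[
T_B(\omega')=\sum_{j=1}^d\sum_i\langle\partial_je_i,K'\partial_je_i\rangle .
\]
This is finite exactly when the operators $K'^{1/2}\partial_j$ on $C_c^\infty(B)$ extend to Hilbert--Schmidt operators on $L^2(B)$, and it is then the sum of their squared norms. So $T_B$ does not depend on the basis and increases with $B$. It is additive and weak-$*$ lower semicontinuous in $\omega'$.

For $\Phi\in\HH$, write $T_B(\Phi)$ for the value on the vector functional. By \eqref{e:split}, $\Phi$ is a sequence of antisymmetric functions $\Phi_k\colon B^k\to\HH_B'$. The formula for the annihilation operators and Parseval's identity give
\begin{equation}\label{e:kin}
T_B(\Phi)=\sum_k\int_{B^k}|\nabla\Phi_k|^2 ,
\end{equation}
where the right side is infinite unless every $\Phi_k$ belongs to $H^1$.

\section{Construction of Dirichlet forms}\label{s:con}
In this section we assume $(\mathsf F)$ and write $\kappa=K^{1/2}$. Put $g_\beta(\lambda)=\lambda\tanh(\beta\lambda/2)$ and $g_\infty(\lambda)=|\lambda|$.

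\begin{prop}[Sum rule]\label{p:sum}
The form \eqref{e:form} is closable, and
\begin{equation}\label{e:sum}
\E(u)=\int_\R g_\beta\dd\sigma_u,\qquad u\in\F_0 .
\end{equation}
\end{prop}

For $U=e^{if}$ with real $f\in C_c^\infty(X)$, let $\Pi_U(\gamma)=\prod_{x\in\gamma}U(x)$ and $U_t=e^{ith}Ue^{-ith}$. For two such functions $U,V$, define
\[
C_{U,V}(t)=\langle\Omega,\Pi_Ue^{-itH}\Pi_V\Omega\rangle .
\]
We extend $\E$ bilinearly to complex functions.

\begin{lem}\label{l:der}
The function $C_{U,V}$ is differentiable, and
\[
C_{U,V}'(0)+C_{V,U}'(0)=-2i\,\E(\Pi_U,\Pi_V).
\]
\end{lem}

\begin{proof}
\emph{Step 1: a determinant formula.} We claim that
\begin{equation}\label{e:two}
C_{U,V}(t)=\det\bigl(1+\kappa(U_tV-1)\kappa\bigr).
\end{equation}
Let $B$ contain the supports of the exponents of $U$ and $V$, and take finite-rank projections $P_n\uparrow\one_B$. Replace $U=e^{if}$ by $U^{(n)}=\exp(iP_nfP_n)$, and similarly $V$. For these unitaries, \eqref{e:two} with $\Gamma$ in place of $\Pi$ is \eqref{e:Gamma}. On $\Fock_B$ we have $\Gamma(U^{(n)})\to\Pi_U$ strongly, so the left sides converge. Also $U^{(n)}-1=\one_B(U^{(n)}-1)\one_B$ converges strongly together with its adjoint, and $\one_B\kappa$ is Hilbert--Schmidt. So the operators in the determinant converge in trace norm.

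\emph{Step 2: differentiability.} Let $b\in C_c^\infty(X)$ and $p=-i\nabla-A$. The domain of $h$ lies in $H^2_{\mathrm{loc}}$ and contains the compactly supported $H^2$ functions. It is therefore preserved by $b$, and
\begin{equation}\label{e:comm}
[h,b]=-2i\nabla b\cdot p-\operatorname{div}\nabla b .
\end{equation}
The interior elliptic estimate gives $\|hb\psi\|\le C(\|\chi h\psi\|+\|\chi\psi\|)$ for a suitable cutoff $\chi$. By $(\mathsf F)$, the operators $b\kappa$, $h\kappa b$ and $hb\kappa$ are thus Hilbert--Schmidt. If $T$ and $hT$ are Hilbert--Schmidt, then $t\mapsto e^{ith}T$ is $C^1$ in Hilbert--Schmidt norm.

Write $U=1+b$ and $V=1+c$, and let $\chi$ be a real cutoff equal to $1$ on the support of $b$. Then
\[
\kappa(U_tV-1)\kappa=(e^{ith}\kappa b)(e^{ith}\kappa\chi)^*+\kappa c\kappa+(e^{ith}\kappa b)(e^{-ith}c\kappa).
\]
This is $C^1$ in trace norm. Testing against vectors in the domain of $h$ identifies its derivative at $0$ as $i\kappa[h,U]V\kappa$.

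\emph{Step 3: the double commutator.} Let $D$ be the Fr\'echet derivative of $T\mapsto\det(1+T)$ at $\kappa(UV-1)\kappa$. By Steps~1 and~2, $C_{U,V}'(0)=iD(\kappa[h,U]V\kappa)$. The function $C_{UV,1}$ is constant, so $D(\kappa[h,UV]\kappa)=0$. By \eqref{e:comm},
\[
[h,U]V+[h,V]U-[h,UV]=[[h,V],U]=-2w,\qquad w:=\nabla U\cdot\nabla V .
\]
Hence $C_{U,V}'(0)+C_{V,U}'(0)=-2iD(\kappa w\kappa)$. Finally, apply \eqref{e:det} to $UV-1+\varepsilon w$ and differentiate at $\varepsilon=0$:
\[
D(\kappa w\kappa)=\Ex\sum_{x\in\gamma}w(x)\prod_{y\in\gamma\setminus x}U(y)V(y)=\E(\Pi_U,\Pi_V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sum}]
First let $u=\sum_\alpha c_\alpha\Pi_{U_\alpha}$ be a real-valued finite sum. Then
\[
\int e^{-it\lambda}\dd\sigma_u(\lambda)=\sum_{\alpha,\alpha'}c_\alpha c_{\alpha'}C_{U_\alpha,U_{\alpha'}}(t).
\]
By Lemma~\ref{l:der}, $\int\sin(t\lambda)\dd\sigma_u=t\,\E(u)+o(t)$. We fold the negative half-line onto the positive one using \eqref{e:KMS}, and integrate in $t$. This gives
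\[
\E(u)=\lim_{t\to0}\int_{(0,\infty)}\frac{2(1-\cos t\lambda)}{t^2\lambda}\,(1-e^{-\beta\lambda})\dd\sigma_u(\lambda),
\]
where $e^{-\beta\lambda}=0$ if $\beta=\infty$. The fraction lies in $[0,\lambda]$ and tends to $\lambda$. By Fatou's lemma the limit is $\int_{(0,\infty)}\lambda(1-e^{-\beta\lambda})\dd\sigma_u$, which equals $\int g_\beta\dd\sigma_u$.

Every $g\in C_b^\infty(\R^k)$ is a locally uniform $C^1$ limit of real trigonometric polynomials with bounded $C^1$ norms. By dominated convergence, the sums above approximate every cylinder function in $L^2$ and in energy. The right side of \eqref{e:sum} is $\|g_\beta(H)^{1/2}Ju\|^2$, which is a closed form on $L^2(\mu)$. It therefore extends \eqref{e:form}. This proves closability and \eqref{e:sum}.
\end{proof}

\section{Tail triviality, exchangeable events and irreducibility}\label{s:main}

\subsection{The proof of Theorem~\ref{t:I}}
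$(i)$ The implication (b)$\implies$(a) is trivial. Assume (b), and let $\mu(\Lambda)>0$. By backward martingale convergence, $\mu(\Lambda\mid\sS_r)\to\mu(\Lambda)$ almost surely. So for a.e.\ $\gamma$ there is an $r$ such that the atom of $\sS_r$ containing $\gamma$ meets $\Lambda$. This is (c). Conversely, a set in $\sS$ is at infinite distance from its complement, so (c) implies (b).

A square-integrable $\sS$-measurable function is conditionally constant. Under $(\mathsf{CI})$, a conditionally constant $u$ satisfies $u=\Ex[u\mid\sS_r]$ for every $r$, and hence $u=\Ex[u\mid\sS]$. Thus (b)$\iff$(d).

$(ii)$ Put $D_r=N_r-\Ex[N_r\mid\sT_r]$ and $v_r=\Ex D_r^2$. For $r\le s$, the difference $N_s-N_r$ is $\sT_r$-measurable, and so is $D_s-D_r$. The latter is therefore orthogonal to $D_r$, and
\[
\Ex(D_s-D_r)^2=v_s-v_r .
\]
Hence $v_r\uparrow v(\mu)$, and $D_r$ converges in $L^2$ to an $\sS$-measurable variable $Q$ of variance $v(\mu)$. Up to null sets, $Q-N_r$ is $\sT_r$-measurable for each $r$. This has two consequences.

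First, $e^{2\pi iQ}$ is tail measurable and thus constant. After adding a constant, we may take $Q$ to be integer-valued. Second, $\sS_r=\sT_r\vee\sigma(Q)$ up to null sets. So for $\Xi\in\sS$ and $\mu(Q=q)>0$, almost surely on $\{Q=q\}$,
\[
\one_\Xi=\frac{\mu(\Xi\cap\{Q=q\}\mid\sT_r)}{\mu(Q=q\mid\sT_r)}\ \xrightarrow{r\to\infty}\ \mu(\Xi\mid Q=q).
\]
Thus $\one_\Xi$ is a function of $Q$.\qed

\subsection{The proof of Theorem~\ref{t:II}}
The first lemma bounds the effect of the total particle number on a local observable.

\begin{lem}\label{l:mono}
Let $L$ be a trace-class kernel, let $N$ be the total number of points under $\mu_L$, and let $N'$ be an independent copy of $N$. Let $u$ be a function of $\gamma_B$ with values in $[0,1]$, and put $g(k)=\Ex[u\mid N=k]$. Then
\[
\Ex\bigl[\,|g(N)-g(N')|\,|N-N'|\,\bigr]\le2\Tr\bigl(\one_BL(1-L)\bigr).
\]
\end{lem}

\begin{proof}
Both functions $\gamma(B)\pm u(\gamma)$ increase when a point is added. By (D2), their conditional means given the variables $\xi$ of (D1) increase in $\xi$. By Efron's theorem, their conditional means given $N=k$ increase in $k$. If $L$ has infinite rank, we apply the theorem to the first $n$ variables and let $n\to\infty$, using $\sum_i\lambda_i<\infty$.

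With $\ell(k)=\Ex[\gamma(B)\mid N=k]$, we obtain $|g(k')-g(k)|\le\ell(k')-\ell(k)$ for $k\le k'$. The left side of the assertion is therefore at most
\[
\Ex[(\ell(N)-\ell(N'))(N-N')]=2\Cov(\gamma(B),N)=2\Tr\bigl(\one_BL(1-L)\bigr).\qedhere
\]
\end{proof}

The second lemma uses the variance computation behind the proofs of tail triviality in \cite{Lyo03,BQS21}. Put $\theta_m=\Tr(\chi_mK(1-K)\chi_m)$.

\begin{lem}\label{l:var}
There are kernels $K_r$ for the conditional laws $\mu_r^\eta$ such that, for $m\le r$,
\[
\theta_m\le\delta_{m,r}:=\Ex\Tr\bigl(\chi_mK_r(1-K_r)\bigr)\le\theta_m+\|(1-\chi_r)K\chi_m\|_2^2 .
\]
\end{lem}

\begin{proof}
Dilate $K$ to an orthogonal projection $P$ on $L^2(X)\oplus\ell^2(\N)=L^2(X\sqcup\N)$. It is locally trace class, and the restriction of $\mu_P$ to $X$ is $\mu_K$. Apply (D4) with $Y=B_r\sqcup\N$. This gives a random kernel $P_r$ with mean $\one_YP\one_Y$. We take $K_r=\chi_rP_r\chi_r$.

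Since $P_r^2\le P_r$ and $P^2=P$, we have $\Ex\|P_r\chi_m\|_2^2\le\Tr(\chi_mK\chi_m)=\|P\chi_m\|_2^2$. Subtract the squared norm of the mean of $P_r\chi_m$, and then multiply on the left by $\chi_r$. This yields
\[
\Ex\|(K_r-\chi_rK\chi_r)\chi_m\|_2^2\le\|P\chi_m\|_2^2-\|\one_YP\chi_m\|_2^2=\|(1-\chi_r)K\chi_m\|_2^2 .
\]
On the other hand,
\[
\delta_{m,r}=\theta_m+\|(1-\chi_r)K\chi_m\|_2^2-\Ex\|(K_r-\chi_rK\chi_r)\chi_m\|_2^2 .
\]
Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:II}]
Let $V_r=\Var(N_r\mid\sT_r)=\Tr K_r(1-K_r)$. Lemma~\ref{l:var} with $m=r$ gives $\theta_r\le\Ex V_r$. Hence $\Tr K(1-K)\le v(\mu_K)$. If $v(\mu_K)<\infty$, then (D3) and Theorem~\ref{t:I}$(ii)$ show that $\sS$ is trivial exactly when $v(\mu_K)=0$.

We next show that $\sS$ is trivial if $K$ is a projection or if $v(\mu_K)=\infty$. Let $u$ be a function of $\gamma_{B_m}$ with values in $[0,1]$. Let $N_r'$ be a conditionally independent copy of $N_r$ given $\sT_r$. Lemma~\ref{l:mono}, applied to $K_r$, gives for every $t\ge1$
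\begin{equation}\label{e:key}
\Ex\bigl|\Ex[u\mid\sS_r]-\Ex[u\mid\sT_r]\bigr|\le\mathbb P\bigl(0<|N_r-N_r'|<t\bigr)+\frac{2\delta_{m,r}}t .
\end{equation}
By (D3), the left side tends to $\Ex|\Ex[u\mid\sS]-\Ex u|$. Such functions $u$ span a dense subspace of $L^1$, so it suffices to show that this limit vanishes.

If $K$ is a projection, take $t=1$. The probability in \eqref{e:key} is zero. Also $\delta_{m,r}\to0$, by Lemma~\ref{l:var} and $\theta_m=0$.

Suppose that $v(\mu_K)=\infty$. For $r\le s$, the conditional variance formula gives $V_s\ge\Ex[V_r\mid\sT_s]$, and the right side tends to $\Ex V_r$ as $s\to\infty$. Hence $V_s\to\infty$ almost surely. A sum of independent Bernoulli variables with variance $V$ has characteristic function bounded by $e^{-V(1-\cos\vartheta)}$, so its atoms are at most $CV^{-1/2}$. By (D1), the probability in \eqref{e:key} tends to zero for each fixed $t$. Since $\delta_{m,r}\le\Ex N_m$, we conclude by letting $t\to\infty$.

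Finally, for bounded $B$ we have $\Tr(\one_BK(1-K)\one_B)=\lim_r\Cov(\gamma(B),N_r)$, for any exhaustion. If $\mu_K$ is stationary, this is a translation-invariant measure in $B$. Its total mass is then $0$ or $\infty$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:III}}
Closability was proved in Proposition~\ref{p:sum}.

$(i)$ and $(ii)$. Let $\beta=\infty$. The vector $Ju-(\Ex u)\Omega$ is neutral and orthogonal to $\Omega$, so it contains at least one particle and one hole. Holes have non-negative energy, and $h$ is positive and injective on $\ran(1-K)$. Thus $H$ is injective on the space of such vectors. Under the hypothesis of $(ii)$, we have $H\ge\Delta$ there. Both assertions now follow from \eqref{e:sum}.

Let $\beta<\infty$, and suppose that $h$ has no eigenvalues. A convolution of atomless measures is atomless, so $\ker H=\Cx\Omega$. Since $g_\beta>0$ away from $0$, \eqref{e:sum} again gives irreducibility.

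$(iii)$ We first show that
\begin{equation}\label{e:low}
\sigma_u((0,\varepsilon])\le4\|u\|_\infty^2\,n_B(\varepsilon)^2 .
\end{equation}
Let $(\varphi_i)$ and $(\psi_j)$ be orthonormal bases of the spectral subspaces of $h$ for $(0,\varepsilon]$ and $[-\varepsilon,0]$. Let $\mathcal N_+$ and $\mathcal N_-$ count the particles and holes in these subspaces. They commute with $H$, and $\mathcal N_+\mathcal N_-\ge\one_{(0,\varepsilon]}(H)$ on the neutral subspace. Hence
\[
\sigma_u((0,\varepsilon])\le\sum_{i,j}\|a(\varphi_i)a^*(\psi_j)\,u\,\Omega\|^2 .
\]
Both $a(\varphi_i)$ and $a^*(\psi_j)$ annihilate $\Omega$. The operator $u$ is even and localised in $B$. Therefore
\[
a(\varphi_i)a^*(\psi_j)\,u\,\Omega=\bigl\{a(\one_B\varphi_i),[a^*(\one_B\psi_j),u]\bigr\}\Omega ,
\]
where braces denote the anticommutator. This vector has norm at most $4\|u\|_\infty\|\one_B\varphi_i\|\,\|\one_B\psi_j\|$. The sums $\sum_i\|\one_B\varphi_i\|^2$ and $\sum_j\|\one_B\psi_j\|^2$ add up to $n_B(\varepsilon)$, so their product is at most $n_B(\varepsilon)^2/4$. This proves \eqref{e:low}.

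It follows that
\[
I:=\int_{(0,\infty)}\frac{\mathrm d\sigma_u(\lambda)}\lambda=\int_0^\infty\frac{\sigma_u((0,\varepsilon])}{\varepsilon^2}\dd\varepsilon
\]
is at most the right side of $(iii)$. By \eqref{e:sum} and the Cauchy--Schwarz inequality, $\Cov(u,w)^2\le I\,\E(w)$ for all $w\in\F_0$. Take $w=\int_0^TS_su\dd s$. The spectral theorem gives $\E(w)\le\Cov(u,w)$, and hence $\Cov(u,w)\le I$. Letting $T\to\infty$ proves the second inequality. The first holds because $\Cov(u,S_su)$ decreases in $s$ and equals $\Var(S_tu)$ at $s=2t$.\qed

\subsection{The proof of Theorem~\ref{t:IV}}
Let $K$ be the Fermi projection, and put
\[
\rho_0=(2\pi)^{-d}\int_{|k|\le k_F}\mathrm dk,\qquad t_0=(2\pi)^{-d}\int_{|k|\le k_F}|k|^2\dd k .
\]
For every ball $B$ we have $\Ex\gamma(B)=\rho_0|B|$ and $T_B(\Omega)=t_0|B|$. Define
\[
\mathscr A=\{\Xi\subset\U\text{ Borel}:\ T_B(J\one_\Xi)<\infty\text{ for every ball }B\}.
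\]
These are the sets along which the wave function can be cut without creating a jump.

\begin{lem}\label{l:cut}
The measure $\mu_K$ satisfies $(\mathsf{CC})$. The family $\mathscr A$ is a translation-invariant algebra, and it contains $\{u>c\}$ for every conditionally constant $u$ and $c\in\R$. For every finite partition $\mathscr P\subset\mathscr A$ of $\U$,
\begin{equation}\label{e:add}
\sum_{C\in\mathscr P}T_B(J\one_C)=t_0|B| .
\end{equation}
\end{lem}

\begin{proof}
Fix a ball $B$. Bounded local functions of $\gamma_{B^c}$ commute with the first factor in \eqref{e:split}, so they act on $\HH_B'$. By Kolmogorov's extension theorem, they define a projection-valued measure on the configurations $\eta$ in $B^c$. By the spectral theorem, $\HH_B'$ embeds in some $L^2(\nu;\ell^2)$, where $\nu$ is a measure on these configurations and the functions act by multiplication. Thus $\Omega$ is a sequence of $\ell^2$-valued functions $\Psi_k(x,\eta)$, $x\in B^k$.

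Testing on products of interior and exterior functions shows that $\mu_K$ is the image of $\bigoplus_k|\Psi_k|^2\dd x\dd\nu$, and that $Ju=u\Psi$. In particular, the conditional densities in $B$ are proportional to $|\Psi_k(\cdot,\eta)|^2$. By \eqref{e:kin}, $\Psi_k(\cdot,\eta)\in H^1(B^k;\ell^2)$ for a.e.\ $\eta$. In what follows we fix $k$ and $\eta$ and drop them from the notation.

\emph{Closability.} Let $u_n$ be Lipschitz, with $u_n\to0$ and $\nabla u_n\to G$ in $L^2(|\Psi|^2)$. For a test function $\varphi$,
\[
\int\varphi\,\nabla u_n\,|\Psi|^2=-\int u_n|\Psi|\,\bigl(|\Psi|\nabla\varphi+2\varphi\nabla|\Psi|\bigr)\longrightarrow0 .
\]
So $G=0$. A direct sum of closable forms is closable, which gives $(\mathsf{CC})$.

\emph{Level sets.} Let $u$ be conditionally constant and $B=B_r$. There are Lipschitz functions with $u_n\to u$ and $\nabla u_n\to0$ in $L^2(|\Psi|^2)$. For a smooth Lipschitz function $\vartheta\colon\R\to[0,1]$, the product rule for $\vartheta(u_n)\Psi$ and weak compactness give
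\[
\|\nabla(\vartheta(u)\Psi)\|_{L^2}\le\|\nabla\Psi\|_{L^2}.
\]
Let $\vartheta\to\one_{(c,\infty)}$ pointwise, integrate in $\eta$ and sum over $k$. This gives $T_{B_r}(J\one_{\{u>c\}})<\infty$. Every ball lies in some $B_r$, so $\{u>c\}\in\mathscr A$.

\emph{Algebra.} Translations are implemented on $\HH$ by unitaries that fix $\Omega$, so $\mathscr A$ is translation invariant. It is closed under complements by \eqref{e:kin}. The gradient of a Sobolev function vanishes a.e.\ on its zero set. Applying this to $\one_\Xi\Psi$ and $\one_{\Xi^c}\Psi$ gives
\begin{equation}\label{e:loc}
\nabla(\one_\Xi\Psi)=\one_\Xi\nabla\Psi,\qquad\Xi\in\mathscr A .
\end{equation}
For $\Xi,\Xi'\in\mathscr A$, the functions $\one_\Xi\Psi\,|\one_{\Xi'}\Psi|/(|\Psi|+\varepsilon)$ converge to $\one_{\Xi\cap\Xi'}\Psi$ as $\varepsilon\to0$. Their gradients are bounded by $3|\nabla\Psi|$. So $\Xi\cap\Xi'\in\mathscr A$. Finally, \eqref{e:add} follows from \eqref{e:kin} and \eqref{e:loc}.
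\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:IV}]
By Lemma~\ref{l:cut}, it suffices to show that each $\Xi\in\mathscr A$ has measure $0$ or $1$.

\emph{Step 1: cutting along all translates.} For finite $\Lambda\subset\Z^d$, let $\mathscr P_\Lambda\subset\mathscr A$ be the partition generated by the translates of $\Xi$ by the vectors in $\Lambda$. Let $\Lambda_n=\Z^d\cap[-n,n]^d$, and define a state on $\CAR$ by
\[
\omega_n=\frac1{|\Lambda_n|}\sum_{z\in\Lambda_n}\ \sum_{C\in\mathscr P_{\Lambda_n-z}}\langle J\one_C,\ \cdot\ J\one_C\rangle .
\]
Each $\Lambda_n-z$ contains $0$, so each $C$ lies in $\Xi$ or in $\Xi^c$. Let $\omega_n^\Xi\le\omega_n$ be the part of the sum with $C\subset\Xi$. For bounded local $u$,
\begin{equation}\label{e:marg}
\omega_n(u)=\Ex u,\qquad\omega_n^\Xi(u)=\Ex[\one_\Xi u].
\end{equation}
By \eqref{e:add}, $T_B(\omega_n)=t_0|B|$. A translation by a fixed lattice vector changes $\omega_n$ by $O(1/n)$ in norm.

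On $\Fock_B$, the sum of the number operator and the kinetic energy \eqref{e:kin} has compact resolvent, by Rellich's theorem. Its mean under $\omega_n$ is $(\rho_0+t_0)|B|$. So the density matrices of $\omega_n$ and $\omega_n^\Xi$ on $\Fock_B$ are relatively compact in trace norm. Along a subsequence they converge for every $B$. The limits define locally normal functionals $\bar\omega^\Xi\le\bar\omega$ that satisfy \eqref{e:marg}. The state $\bar\omega$ is $\Z^d$-invariant, and $T_B(\bar\omega)\le t_0|B|$ for every ball.

\emph{Step 2: the limit fills the Fermi ball.} Let $0\le\bar K\le1$ be the one-particle operator of $\bar\omega$. By \eqref{e:marg}, $\Tr(\one_B\bar K\one_B)=\rho_0|B|$. Average the translates of $\bar K$ over $[0,1]^d$. The average commutes with all translations, so it is a Fourier multiplier $0\le n(k)\le1$. It satisfies
\[
(2\pi)^{-d}\int n(k)\dd k=\rho_0,\qquad(2\pi)^{-d}\int|k|^2n(k)\dd k\le t_0 .
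\]
Consequently,
\[
\int(|k|^2-k_F^2)\bigl(n(k)-\one_{\{|k|\le k_F\}}\bigr)\dd k\le0 .
\]
The integrand is non-negative, so $n$ is the indicator of the Fermi ball.

Let $\varphi\in\ran(1-K)$, and denote its translates by $\varphi_y$. The continuous function $y\mapsto\langle\varphi_y,\bar K\varphi_y\rangle$ is non-negative and has average zero, so it vanishes. The same argument applies to $1-\bar K$ on $\ran K$. Thus
\begin{equation}\label{e:vac}
\bar\omega(a^*(\varphi)a(\varphi))=0=\bar\omega(a(\psi)a^*(\psi)),\qquad\varphi\in\ran(1-K),\ \psi\in\ran K .
\end{equation}

\emph{Step 3: purity.} Since $0\le\bar\omega^\Xi\le\bar\omega$, \eqref{e:vac} also holds for $\bar\omega^\Xi$. By the anticommutation relations, each polynomial $b\in\CAR$ equals $\omega(b)$ plus a sum of products. Each product ends in one of the operators $a(\varphi)$, $a^*(\psi)$ above, or begins with the adjoint of one. By the Cauchy--Schwarz inequality, $\bar\omega^\Xi$ vanishes on these products. Hence $\bar\omega^\Xi=\mu_K(\Xi)\,\omega$, and the local density matrices agree as well.

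By \eqref{e:marg}, $\Ex[\one_\Xi u]=\mu_K(\Xi)\,\Ex u$ for all bounded local $u$. Therefore $\mu_K(\Xi)\in\{0,1\}$.
\end{proof}

\section{Verification of the main assumptions}\label{s:ver}
Corollary~\ref{c:I} follows from Theorems~\ref{t:I} and~\ref{t:II} and the next proposition.

\begin{prop}\label{p:hol}
In the setting of Corollary~\ref{c:I}, $\mu_K$ satisfies $(\mathsf{CC})$ and $(\mathsf{CI})$. Moreover, the $k$-particle part of $\mu_r^\eta$ is either zero or equivalent to Lebesgue measure.
\end{prop}

\begin{proof}
Fix $r$ and $k$, and let $s>r$. The eigenfunctions of $\chi_sK\chi_s$ with non-zero eigenvalue are holomorphic on $B_s$. Apply (D1), and condition on the points in $B_s\setminus B_r$. The $k$-particle part of the conditional law in $B_r$ then has an $\mathsf m^{\otimes k}$-density $G_s(z,z)$, where
\[
G_s(z,z')=\sum_ig_i(z)\overline{g_i(z')},\qquad\int_{B_r^k}G_s(z,z)\dd\mathsf m^{\otimes k}\le1 ,
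\]
and the $g_i$ are holomorphic on $B_r^k$. By the submean inequality, the $G_s$ are locally bounded uniformly in $s$. By Montel's theorem, a subsequence converges locally uniformly to a positive semidefinite kernel $G$ that is holomorphic in $(z,\bar z')$.

Apply martingale convergence to a countable determining family in $C_c(B_r^k)$. It shows that, for a.e.\ $\eta$, the function $G(z,z)$ is the density of the $k$-particle part of $\mu_r^\eta$.

By positivity, $G(z,z)=0$ if and only if $G(z,z')=0$ for all $z'$. So the zero set is a complex analytic subset of $B_r^k$. Its complement $O$ is either empty, or connected and of full Lebesgue measure. On compact subsets of $O$, the density is bounded away from zero. Convergence in the form norm therefore implies convergence in $H^1_{\mathrm{loc}}(O)$. This gives closability, and shows that a function of zero energy is constant on $O$.
\end{proof}

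\section{Examples}\label{s:ex}

\begin{ese}[Tail trivial but not ergodic]\label{x:counter}
On $\Cx$, take $\mathrm d\mathsf m=\pi^{-1}e^{-|z|^2}\dd z$ and
\[
K(z,w)=e^{z\bar w}-\tfrac12 .
\]
Then $\mu_K$ is tail trivial by (D3), and Proposition~\ref{p:hol} applies. A determinant is affine under rank-one perturbations. So \eqref{e:det} gives $\mu_K=\frac12(\mu_P+\mu_{P_0})$, where $P$ and $P_0$ are the projections with kernels $e^{z\bar w}$ and $e^{z\bar w}-1$.

Choose $f_n\in C_c^\infty(\Cx)$ with $0\le f_n\le1$, $f_n\to1$ pointwise and $\int|\nabla f_n|^2\dd z\to0$. Put $u_n=\gamma(f_n)-\pi^{-1}\int f_n\dd z$. Under $\mu_P$ it has mean zero, and its variance is
\[
\tfrac12\|[P,f_n]\|_2^2=\frac1{2\pi^2}\iint|f_n(z)-f_n(w)|^2e^{-|z-w|^2}\dd z\dd w\le C\int|\nabla f_n|^2\dd z\to0 .
\]
Under $\mu_{P_0}$ its mean tends to $-1$. Its variance tends to $0$ as well, because $P-P_0$ has rank one and $f_n\to1$ strongly.

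Thus the cylinder functions $\arctan u_n$ converge in $L^2(\mu_K)$ to a non-constant function, while their energies tend to zero. The form is reducible on every domain that contains the cylinder functions.
\end{ese}

\begin{ese}[The free Fermi gas]
Take $h=-\nabla^2-k_F^2$ on $\R^d$ and $\beta=\infty$. For $d=1$ this gives the sine process. By Theorem~\ref{t:IV}, the dynamics is ergodic for every $d$ and every choice of domain. We have $n_B(\varepsilon)\le C|B|\varepsilon$ for $\varepsilon\le1$. So for bounded functions $u$ of $\gamma_B$,
\[
\Var(S_tu)\le C\,(1+|B|^2)\,\|u\|_\infty^2\,t^{-1},
\]
and the time correlation of $u$ is integrable. By \cite{KV86}, time averages of $u$ along the stationary process satisfy a central limit theorem. Theorem~\ref{t:III}$(i)$ also gives ergodicity at every positive temperature.
\end{ese}

\begin{ese}[Airy kernels]
The operator $h=-\partial_x^2+x$ on $\R$ has no eigenvalues. Its generalised eigenfunctions are $\mathrm{Ai}(x-\lambda)$, and their decay as $\lambda\to-\infty$ gives $(\mathsf F)$. Hence the Airy process and all its finite-temperature versions have ergodic dynamics. For the Airy process, $n_B(\varepsilon)=O(\varepsilon)$, so $\Var(S_tu)=O(1/t)$ for bounded local $u$.
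\end{ese}

\begin{ese}[Ginibre processes on $\Cx^d$]
The Landau Hamiltonian with field strength $2$ in each coordinate plane has spectrum $\{2d+4n:n\ge0\}$. By Theorem~\ref{t:III}$(ii)$, the process obtained by filling any number of its lowest levels satisfies $4\Var(u)\le\E(u)$.

The lowest level gives the Ginibre process, with $|K(z,w)|^2=\pi^{-2d}e^{-|z-w|^2}$ relative to Lebesgue measure. It is strongly irreducible by Corollary~\ref{c:I}. For $f\in C_c^\infty$ and $f_R=f(\cdot/R)$, a Taylor expansion gives
\[
\Var\gamma(f_R)\sim\frac1{4\pi^d}\int|\nabla f_R|^2=\frac14\,\E(\gamma(f_R)),\qquad R\to\infty .
\]
So its spectral gap is exactly $4$ in every dimension.
\end{ese}

\begin{ese}[Zeros of the hyperbolic Gaussian analytic function]
Let $\zeta_n$ be independent standard complex Gaussians. The zeros of $\sum_n\zeta_nz^n$ form the Bergman process of the unit disc \cite{PV05}, which is strongly irreducible by Corollary~\ref{c:I}. Give the disc the metric of curvature $-1$. The magnetic Laplacian with unit field has spectrum $\{1\}\cup[5/4,\infty)$, and its lowest eigenspace is $(1-|z|^2)$ times the Bergman space \cite{CH85}. Hence $\Var(u)\le4\,\E(u)$ for the hyperbolic gradient.
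\end{ese}

\begin{ese}[Insulators]
Let $W$ be any smooth potential on $\R^d$ that is bounded below, and let $h=-\nabla^2+W$. The process of $\one_{(-\infty,0]}(h)$ has ergodic dynamics. If $0$ lies in a spectral gap of $h$, then after shifting $h$ we may apply Theorem~\ref{t:III}$(ii)$. The spectral gap of the diffusion is at least the length of that gap.
\end{ese}

\begin{thebibliography}{BCGL23}
\bibitem[AKR98]{AKR98} S.~Albeverio, Yu.~G.~Kondratiev and M.~R\"ockner. Analysis and geometry on configuration spaces: the Gibbsian case. \emph{J. Funct. Anal.} 157 (1998).
\bibitem[AP79]{AP79} D.~Aldous and J.~Pitman. On the zero-one law for exchangeable events. \emph{Ann. Probab.} 7 (1979).
\bibitem[AS26]{AS26} T.~Assiotis and K.~Suzuki. Sine beta is tail trivial. arXiv:2610.10849.
\bibitem[AW64]{AW64} H.~Araki and W.~Wyss. Representations of canonical anticommutation relations. \emph{Helv. Phys. Acta} 37 (1964).
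\bibitem[Bak78]{Bak78} B.~M.~Baker. Free states of the gauge invariant canonical anticommutation relations. \emph{Trans. Amer. Math. Soc.} 237 (1978).
\bibitem[BCGL23]{BCGL23} S.~Bravyi, G.~Carleo, D.~Gosset and Y.~Liu. A rapidly mixing Markov chain from any gapped quantum many-body system. \emph{Quantum} 7 (2023).
\bibitem[BQS21]{BQS21} A.~I.~Bufetov, Y.~Qiu and A.~Shamov. Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture. \emph{J. Eur. Math. Soc.} 23 (2021). arXiv:1612.06751.
\bibitem[BR97]{BR97} O.~Bratteli and D.~W.~Robinson. \emph{Operator Algebras and Quantum Statistical Mechanics 2}. Second edition, Springer, 1997.
\bibitem[Buf18]{Buf18} A.~I.~Bufetov. Quasi-symmetries of determinantal point processes. \emph{Ann. Probab.} 46 (2018).
\bibitem[Cep91]{Cep91} D.~M.~Ceperley. Fermion nodes. \emph{J. Stat. Phys.} 63 (1991).
\bibitem[CH85]{CH85} A.~Comtet and P.~J.~Houston. Effective action on the hyperbolic plane in a constant external field. \emph{J. Math. Phys.} 26 (1985).
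\bibitem[Cha26]{Cha26} D.~Chafa\"i. An optimal Poincar\'e inequality for the complex Ginibre log-gas. arXiv:2608.19358.
\bibitem[Efr65]{Efr65} B.~Efron. Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem[GK21]{GK21} S.~Ghosh and M.~Krishnapur. Rigidity hierarchy in random point fields: random polynomials and determinantal processes. \emph{Comm. Math. Phys.} 388 (2021).
\bibitem[Gol10]{Gol10} A.~Goldman. The Palm measure and the Voronoi tessellation for the Ginibre process. \emph{Ann. Appl. Probab.} 20 (2010).
\bibitem[GP17]{GP17} S.~Ghosh and Y.~Peres. Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues. \emph{Duke Math. J.} 166 (2017).
\bibitem[HKPV06]{HKPV06} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag. Determinantal processes and independence. \emph{Probab. Surv.} 3 (2006).
\bibitem[HS13]{HS13} A.~E.~Holroyd and T.~Soo. Insertion and deletion tolerance of point processes. \emph{Electron. J. Probab.} 18 (2013).
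\bibitem[KV86]{KV86} C.~Kipnis and S.~R.~S.~Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986).
\bibitem[Lyo03]{Lyo03} R.~Lyons. Determinantal probability measures. \emph{Publ. Math. IH\'ES} 98 (2003).
\bibitem[Lyo14]{Lyo14} R.~Lyons. Determinantal probability: basic properties and conjectures. \emph{Proc. ICM Seoul}, Vol.~IV, 2014.
\bibitem[Lyo18]{Lyo18} R.~Lyons. A note on tail triviality for determinantal point processes. \emph{Electron. Commun. Probab.} 23 (2018).
\bibitem[Lyt02]{Lyt02} E.~Lytvynov. Fermion and boson random point processes as particle distributions of infinite free Fermi and Bose gases of finite density. \emph{Rev. Math. Phys.} 14 (2002).
\bibitem[MR00]{MR00} Z.-M.~Ma and M.~R\"ockner. Construction of diffusions on configuration spaces. \emph{Osaka J. Math.} 37 (2000).
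\bibitem[OO18]{OO18} H.~Osada and S.~Osada. Discrete approximations of determinantal point processes on continuous spaces: tree representations and tail triviality. \emph{J. Stat. Phys.} 170 (2018).
\bibitem[OO23]{OO23} H.~Osada and S.~Osada. Ergodicity of unlabeled dynamics of Dyson's model in infinite dimensions. \emph{J. Math. Phys.} 64 (2023).
\bibitem[Osa26]{Osa26} S.~Osada. Logarithmic derivatives, conditional densities, and fully labeled ISDEs. arXiv:2612.04987.
\bibitem[PV05]{PV05} Y.~Peres and B.~Vir\'ag. Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process. \emph{Acta Math.} 194 (2005).
\bibitem[Spo87]{Spo87} H.~Spohn. Interacting Brownian particles: a study of Dyson's model. In \emph{Hydrodynamic Behavior and Interacting Particle Systems}, Springer, 1987.
\bibitem[Suz24]{Suz24} K.~Suzuki. On the ergodicity of interacting particle systems under number rigidity. \emph{Probab. Theory Related Fields} 188 (2024).
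\bibitem[Suz26]{Suz26} K.~Suzuki. Spectral gap for unlabelled Ginibre interacting Brownian motion. arXiv:2608.17437.
\end{thebibliography}
\end{document}
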